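\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\dom}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Master equations with measurable kernels]{De Giorgi--Nash--Moser estimates and a boundary Harnack inequality for master equations with measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider master operators
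$$\cM u(x,t)=\mathrm{p.v.}\int_{-\infty}^t\int_{\R^n}\bigl(u(x,t)-u(y,\tau)\bigr)K(x,t,y,\tau)\d y\d\tau$$
of order $2s$ in space and $s$ in time, $s\in(0,1)$, with kernels that are only measurable. The fractional powers $\cH^s=(\partial_t-\operatorname{div}_x(A(x,t)\nabla_x))^s$ are examples, but we assume no extension problem. Under conditions which take the place of divergence structure and uniform parabolicity, we prove a weak Harnack inequality with the optimal exponent and the H\"older continuity of solutions. If the kernel satisfies a one-sided comparability condition, we also prove Harnack's inequality. All constants stay bounded as $s\to1$. Finally, we prove a boundary Harnack inequality, which applies to $\cH^s$, in arbitrary open subsets of space-time.
\end{abstract}

\maketitle

\section{Introduction and background}

The theorems of De Giorgi, Nash and Moser \cite{DG,Na,Mo} show that regularity for the heat equation survives a bounded measurable change of the coefficients. If $A$ is real, measurable, and
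\begin{equation}\label{ellip}
c_1|\xi|^2\le A(x,t)\xi\cdot\xi,\qquad |A(x,t)\xi|\le c_2|\xi|,
\end{equation}
then solutions of $\cH u:=\partial_tu-\operatorname{div}_x(A\nabla_xu)=0$ are H\"older continuous, and non-negative solutions satisfy Harnack's inequality.

A random walk whose jumps and waiting times are both heavy-tailed, and depend on each other, leads instead to a master equation
\begin{equation}\label{master}
\cM u(x,t):=\mathrm{p.v.}\int_{-\infty}^t\int_{\R^n}\bigl(u(x,t)-u(y,\tau)\bigr)K(x,t,y,\tau)\d y\d\tau=0.
\end{equation}
The model is $(\partial_t-\Delta_x)^s$. Nystr\"om and Sande \cite{NS} and Stinga and Torrea \cite{ST} realized it as the Dirichlet to Neumann map of a local degenerate parabolic equation. This gave interior estimates, and boundary estimates in Lipschitz cylinders. The method was carried over to time-independent coefficients in \cite{BDS}. Litsg{\aa}rd and Nystr\"om \cite{LN} treated $\cH^s$ with $A$ as in \eqref{ellip}. They proved H\"older and Harnack estimates for solutions in the domain of a power of $\cH$ higher than $s$, and put forward a regularity theory for these operators as a goal. For recent work on the model operator see \cite{GSX}.

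The regularity in \cite{NS,ST,BDS,LN} is inherited from a local equation. This mechanism is lost as soon as $K$ is multiplied by a measurable function, so it does not tell whether \eqref{master} has a De Giorgi--Nash--Moser theory of its own. Caffarelli and Silvestre \cite{CS} proved H\"older estimates for rough kernels which are even in the spatial increment, that is, in non-divergence form. In divergence form there are theories for jumps in space \cite{CCV,FK,KW2}, for memory in time \cite{Z}, and for sums of the two \cite{ACV,MXZ}. In these works the elliptic part acts on one time slice at a time, which is not so in \eqref{master}. To our knowledge no such theory has been available for coupled kernels in divergence form.

In this paper we develop one. As an example, suppose that $K$ is symmetric in $x$ and $y$, that $\int K\d y=c_s(t-\tau)^{-1-s}$ with $c_s=s/\Gamma(1-s)$, and that
\begin{equation}\label{size}
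\Lambda_0^{-1}1_{\{|x-y|^2\le t-\tau\}}\le\frac{\max\{|x-y|,(t-\tau)^{1/2}\}^{n+2+2s}}{1-s}\,K(x,t,y,\tau)\le\Lambda_0\qquad(\tau<t).
\end{equation}
No continuity and no semigroup property is assumed. We show that bounded solutions of \eqref{master} are H\"older continuous, with exponent and constant uniform as $s\to1$. The general class, defined in Section \ref{prelim}, contains these kernels and those of all the operators $\cH^s$.

Our contribution has two parts. First, we prove for this class the weak Harnack inequality, the H\"older estimate and, under one more condition on $K$, Harnack's inequality. The constants do not degenerate in the local limit. See Theorems \ref{weak}, \ref{Holder} and \ref{Harnack}. Second, we prove a boundary Harnack inequality in every open subset of $\R^{n+1}$, with a constant independent of the set, see Theorem \ref{BHP}. For the fractional Laplacian and other jump processes such results are due to \cite{BKK1,BKK2}. The hypotheses of \cite{BKK2} exclude kernels which vanish for $\tau>t$, and we do not know of an earlier result of this kind even for $(\partial_t-\Delta_x)^s$.

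\subsection{Organization of the paper}
Section \ref{prelim} defines the operators and the notion of solution. Section \ref{main} states the results and describes the proofs. Section \ref{calc} develops a calculus for the forms. Section \ref{green} contains estimates of Green potentials and the growth lemma. The interior estimates are proved in Section \ref{interior} and the boundary estimate in Section \ref{boundary}. In Section \ref{examples} we verify the hypotheses for the example above and for $\cH^s$. Section \ref{conc} lists some remaining questions.

\section{Master operators and their energy space}\label{prelim}

We write $z=(x,t)$, $w=(y,\tau)$ and
$$d(z,w)=\max\{|x-y|,|t-\tau|^{1/2}\},\qquad \delta u=u(z)-u(w).$$
A cylinder $Q=Q_r(z)$ is an open ball for the metric $d$. We put $Q_r=Q_r(0)$ and $aQ=Q_{ar}(z)$. For bounded sets, $U\prec U'$ means that $\sup_Ut<\inf_{U'}t$. Functions are real valued, suprema and infima are essential ones, and $a_\pm=\max\{\pm a,0\}$. A cutoff is a function in $C_0^\infty(\R^{n+1})$ with values in $[0,1]$. We fix $s_0\in(0,1)$, let $s\in[s_0,1)$, and note that $c_s\sim1-s$. We put
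$$\nu=\frac{2s}{n+2},\qquad q=\frac1{1-\nu}=\frac{n+2}{n+2-2s}.$$
Constants depend on $n$, $s_0$, the number $\Lambda$ below and the fixed sets named in each statement. They never depend otherwise on $s$. Further dependence is shown by subscripts.

\subsection{The model operator}
Let $P_0(z,w)$ be the heat kernel. The operator $\cM_0=(\partial_t-\Delta_x)^s$ has the form \eqref{master} with kernel $K_0=c_s(t-\tau)^{-1-s}P_0$. Put $\cE_0(u,\phi)=\langle\cM_0u,\phi\rangle$ and
\begin{equation}\label{norm}
[u]^2:=\frac12\iint|\delta u|^2\d K_0\sim\|(-\Delta_x)^{s/2}u\|_2^2+(1-s)\|D_t^{s/2}u\|_2^2 .
\end{equation}
The equivalence follows from Plancherel's theorem, as $[u]^2=\cE_0(u,u)$. The energy space is the Hilbert space $\cF=\{u\in L^2(\R^{n+1}):[u]<\infty\}$, and $\cF_b=\cF\cap L^\infty$. Cutting off and mollifying shows that $C_0^\infty$ is dense in $\cF$, and the approximation preserves sign and bounds. The form $\cE_0$ is bounded on $\cF$. Its norm blows up as $s\to1$ and will not enter any estimate.

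\begin{lem}\label{model}
The following hold for $\cM_0$, and with time reversed for $\cM_0^*$.
\begin{enumerate}
\item[(a)] If $\eta\in C_0^\infty$, then $\|\cM_0\eta\|_1+\|\cM_0\eta\|_\infty\le C_\eta$. If $\eta\ge0$, then $\cM_0\eta\le0$ off $\supp\eta$.
\item[(b)] For $\eps>0$ the kernel of $(\eps+\cM_0)^{-1}$ is non-negative, has integral $1/\eps$ in each variable, and is at most $Cd(z,w)^{2s-n-2}$. Hence $(\eps+\cM_0)^{-1}1_E\le C|E|^\nu$.
\item[(c)] If $U^-\prec U^+$, then the kernel of $(1+\cM_0)^{-1}$ is at least $c>0$ on $U^+\times U^-$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T_r^0=e^{-r(\partial_t-\Delta_x)}$. Then $\cM_0\eta=c_s\int_0^\infty(\eta-T^0_r\eta)r^{-1-s}\d r$ and $\|\eta-T_r^0\eta\|_p\le C_\eta\min\{1,r\}$ for $p=1,\infty$. This gives (a). By the Laplace transform the kernel in (b) is $(t-\tau)^{s-1}\mathrm E_{s,s}(-\eps(t-\tau)^s)P_0(z,w)$. The Mittag-Leffler function $a\mapsto\mathrm E_{s,s}(-a)$ is completely monotone on $[0,\infty)$ for $0<s\le1$, see \cite{GKMR}. So it is positive and at most $1/\Gamma(s)$. It is also jointly continuous in $s\in[s_0,1]$ and $a$. This gives (b) and (c).
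\end{proof}

\subsection{Uniformly parabolic kernels}
Let $K$ be a Borel measure on $\{(z,w):z\ne w,\ \tau\le t\}$ and let $\Lambda\ge2$.

\begin{defn}\label{class}
We call $K$ \emph{uniformly parabolic} if it has the following properties.
\begin{enumerate}
\item[(K1)] For all $r>0$ and all Borel sets $E$,
$$\iint\bigl(1_E(z)+1_E(w)\bigr)\min\{1,d(z,w)^2/r^2\}\d K\le\Lambda r^{-2s}|E|.$$
\item[(K2)] There is an increasing sequence of Borel sets $\Sigma_j$, each at positive distance from the diagonal, whose union carries $K$, such that for all $u,\phi\in C_0^\infty$
$$\cE(u,\phi):=\lim_{j\to\infty}\iint_{\Sigma_j}\phi(z)\,\delta u\d K\ \text{ exists, and }\ \lim_{j\to\infty}\iint_{\Sigma_j}\delta u\d K=0.$$
\item[(K3)] For all cylinders $Q$ and all Borel functions $v$,
$$\iint_{Q\times Q}(\delta v)_+^2\d K_0\le\Lambda\iint_{\Lambda Q\times\Lambda Q}(\delta v)_+^2\d K.$$
\item[(K4)] The form $\cB=\cE-\cE_0$ satisfies $|\cB(u,\phi)|\le\Lambda[u][\phi]$ for all $u,\phi\in C_0^\infty$.
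\end{enumerate}
\end{defn}

Condition (K1) bounds the rate of long jumps, and (K3) is the coercivity. Condition (K2) says that $\cM^*1=0$, which is the divergence structure. Its local analogue cannot be dropped: H\"older estimates fail for $p(x,t)\partial_t-\operatorname{div}_x(A\nabla_x)$ with measurable $p\sim1$, see \cite{ChS}. By Plancherel's theorem, (K4) is equivalent to a bound $|\cE(u,\phi)-\langle\partial_t^su,\phi\rangle|\le C[u][\phi]$. At $s=1$ this would say that $\cM-\partial_t$ is bounded by $\|\nabla_xu\|_2\|\nabla_x\phi\|_2$, as it is for $\cH$.

For some results we assume that $K$ has a density and satisfies one or both of the following.
\begin{enumerate}
\item[(K5)] $K(z,w)\le\Lambda K(z',w)$ whenever $|x'-x|^2\le t'-t$ and $\Lambda d(z,z')\le d(z,w)$.
\item[(K6)] $K(z,w)\ge\Lambda^{-1}(1-s)d(z,w)^{-n-2-2s}$ whenever $|x-y|^2\le t-\tau$.
\end{enumerate}
Condition (K5) is a one-sided relative of the condition (UJS) in \cite{BBK}. Condition (K6) implies (K3), see Section \ref{examples}.

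We take $\Lambda$ so large that $K_0$ satisfies (K1). By (K1), $K$ ignores Lebesgue null sets in either variable and can be written as $K(z,\mathrm dw)\d z$. By (K4), $\cE$ extends to a bounded form on $\cF$. Since $2u(z)\delta u=|\delta u|^2+\delta(u^2)$, conditions (K2)--(K4) give
\begin{equation}\label{energy}
\Lambda^{-1}[u]^2\le\cE(u,u)=\frac12\iint|\delta u|^2\d K\le(1+\Lambda)[u]^2,
\end{equation}
first on $C_0^\infty$ and then on $\cF$. All conditions are invariant under translations and parabolic dilations, a dilation by $r$ turning $\cM$ into $r^{2s}\cM$. By (K2), the adjoint form $\cE(\phi,u)$, reflected by $z\mapsto-z$, belongs to the image of $K$ under $(z,w)\mapsto(-w,-z)$. This kernel is again uniformly parabolic. So every consequence of (K1)--(K4) has an adjoint version with time reversed.

\subsection{Definition of solutions}
For a bounded measurable set $S$ let $\cF_S$ consist of the $\phi\in\cF$ which vanish a.e.\ off $S$. For an open set $\Omega$ let $\cF^\circ(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $\cF$.

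\begin{defn}
Let $u\in\cF$. We write $\cM u\le f$ \emph{in} $\Omega$ if $\cE(u,\phi)\le\int f\phi$ for all $0\le\phi\in C_0^\infty(\Omega)$. We write $\cM u\le f$ \emph{on} $S$ if this holds for all $0\le\phi\in\cF_S$. The relations $\ge$ and $=$ are defined likewise, and $\cM1=0$. We say that $u$ \emph{vanishes on} $V\setminus\Omega$, where $V$ is open, if $\eta u\in\cF^\circ(\Omega)$ for all $\eta\in C_0^\infty(V)$.
\end{defn}

By mollification, an inequality in $\Omega$ holds on every $S\Subset\Omega$. By \eqref{norm}, $[\cdot]$ is an equivalent norm on $\cF_S$. So the Lax--Milgram lemma provides $G_Sf$ and $G_S^*f$ in $\cF_S$ with $\cM G_Sf=f$ and $\cM^*G^*_Sf=f$ on $S$.

\section{Statement of our results}\label{main}

In the first four theorems $K$ is uniformly parabolic. We state them at unit scale.

\begin{thm}\label{weak}
Let $U^-\prec U^+$ be compact. There are $R$ and $C$ such that if $0\le u\in\cF$, $a\ge0$ and $\cM u\ge-a$ in $Q_R$, then
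$$\sup_{\lambda>0}\lambda\,|\{u>\lambda\}\cap U^-|^{1/q}\le C\Bigl(\inf_{U^+}u+a\Bigr).$$
\end{thm}

The weak $L^q$ norm cannot be replaced by the $L^q$ norm, since the fundamental solution $(t-\tau)^{s-1}P_0/\Gamma(s)$ of $\cM_0$ is not in $L^q$ near its pole. As $s\to1$, $q$ tends to Moser's exponent $1+2/n$.

\begin{thm}\label{Holder}
There are $\alpha\in(0,1)$ and $C$, depending only on $n$, $s_0$, $\Lambda$, such that if $u\in\cF_b$ and $-a\le\cM u\le a$ in $Q_2$, then $u$ has a representative with
$$|u(z)-u(w)|\le C\,d(z,w)^\alpha\bigl(\|u\|_\infty+a\bigr),\qquad z,w\in Q_1.$$
\end{thm}

\begin{thm}\label{Harnack}
Assume \textup{(K5)} and let $U^-\prec U^+$ be compact. There are $R$ and $C$ such that if $0\le u\in\cF$ and $\cM u=0$ in $Q_R$, then $\sup_{U^-}u\le C\inf_{U^+}u$.
\end{thm}

\begin{thm}\label{BHP}
Assume \textup{(K5)} and \textup{(K6)}. Let $U^-\prec U\prec Q^+$, where $U^-$ and $U$ are compact and $Q^+$ is a cylinder, and let $V\supset U$ be open. There is $C$ with the following property. Let $\Omega\subset\R^{n+1}$ be any open set containing $Q^+$. Let $u,v\in\cF$ be non-negative, with $\cM u=0$ and $\cM v\ge0$ in $\Omega$, and let $u$ vanish on $V\setminus\Omega$. Then
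$$u(z)\int_{U^-}v\le\frac{C}{(1-s)^2}\,v(z)\int_{Q^+}u\qquad\text{for a.e.\ }z\in U.$$
\end{thm}

This has the form of the parabolic comparison theorem of \cite{FGS} for Lipschitz cylinders: $u/v$ is controlled by the size of $u$ at a later time and of $v$ at an earlier time. For $s=1$ there is no such estimate in general, as a disconnected $\Omega$ shows.

\begin{thm}\label{ex}
Let $K=c_s(t-\tau)^{-1-s}P(z,w)$ for $\tau<t$. Assume one of the following.
\begin{enumerate}
\item[(i)] $P$ is symmetric in $x$ and $y$, $\int P\d y=1$, and $K$ satisfies \eqref{size}.
\item[(ii)] $P$ is the fundamental solution of $\cH$, where $A$ is real, measurable and satisfies \eqref{ellip}.
\end{enumerate}
Then $K$ is uniformly parabolic and satisfies \textup{(K6)}, with $\Lambda$ depending only on $n$, $s_0$ and $\Lambda_0$, or on $n$, $s_0$, $c_1$, $c_2$. In case \textup{(ii)}, \textup{(K5)} holds as well, $\dom(\cH^s)\subset\cF$, and $\cE(u,\phi)=\langle\cH^su,\phi\rangle$ for $u\in\dom(\cH^s)$ and $\phi\in\cF$.
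\end{thm}

In case (i), (K5) holds for instance if the lower bound in \eqref{size} is valid for all $\tau<t$.

\begin{rem}\label{causal}
Only the past matters. Since $s/2<1/2$, multiplication by $\chi=1_{\{t<t_0\}}$ is bounded on $\cF$, and $\cE((1-\chi)u,\chi\phi)=0$ because $\tau\le t$. Let $\cM u=0$ in $Q\cap\{t<t_0\}$ and let $Q'\Subset Q$ be a cylinder. Let $\tilde u\in\chi u+\cF_{Q'}$ solve $\cM\tilde u=0$ on $Q'$. Testing both equations with $\chi(\tilde u-u)$ shows that $\tilde u=u$ for $t<t_0$. By Lemma \ref{max} below, $\tilde u$ inherits the sign and the bounds of $\chi u$. Thus our estimates hold up to the top of a backward cylinder. With the usual chain of small cylinders, they contain the H\"older and Harnack estimates of \cite{LN}, for all $u\in\dom(\cH^s)$.
\end{rem}

\subsection{Proofs}
For fixed $s$ one could try to treat \eqref{master} as a non-symmetric elliptic equation in $\R^{n+1}$. There are two obstacles. The antisymmetric part of $\cE$ is of top order, and we have no pointwise control of it of the kind used in \cite{KW1}. Moreover, by \eqref{norm} the energy loses control of the time variable as $s\to1$.

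We therefore transfer estimates from $\cM_0$ to $\cM$. The only link between the two is the global bound (K4), and the main step is to localize it. We evaluate $\cB$ on the pair $\psi\sin Nv$, $\psi\cos Nv$. The result is $N\cB(v,\psi^2)$ up to errors which involve $v$ only through its increments from the support of $\psi$, see Lemma \ref{osc}. With $v$ a cutoff, this replaces Caccioppoli's inequality. With $v$ the logarithm of a supersolution, and after averaging over small $N$, it shows that $v$ is almost a supersolution for $\cM_0$. Positivity then spreads because it does so for the model.

\subsection{Perspectives: origins of the method}
Comparison with a constant coefficient operator is familiar from Kolmogorov equations \cite{PP,WZ,GI}. There the difference of the operators is the divergence of a bounded matrix times a gradient, so nothing needs to be localized. Oscillating test functions were used by Le Jan \cite{LJ} and Mosco \cite{Mosco} to compare the energy measures of symmetric forms. We apply them to the antisymmetric part. We also use Moser's logarithm \cite{Mo}, Stampacchia's truncations \cite{St}, and the level set decomposition of Boccardo and Gallou\"et \cite{BG}. Comparing solutions with the mean exit time, as in Section \ref{boundary}, goes back to \cite{BKK1,BKK2}.

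\section{The forms: calculus and localization}\label{calc}

The first two lemmas hold for $\cE$, $\cE_0$ and their adjoints.

\begin{lem}\label{chain}
\textup{(a)} Let $\mathbf u\in\cF_b^m$. Let $\Phi_i,\Psi_i\in C^\infty(\R^m)$ be finitely many functions vanishing at $0$. Suppose that $\Theta(a,b)=\sum_i(\Phi_i(a)-\Phi_i(b))\Psi_i(a)$ is $O(|a-b|^2)$ on bounded sets. Then
$$\sum_i\cE(\Phi_i(\mathbf u),\Psi_i(\mathbf u))=\iint\Theta(\mathbf u(z),\mathbf u(w))\d K.$$
\textup{(b)} Let $u\in\cF$ and $0\le\phi\in\cF_b$. If $\Phi$ is smooth and convex, $\Phi(0)=0$, and $\Phi',\Phi''$ are bounded, then $\cE(\Phi(u),\phi)\le\cE(u,\Phi'(u)\phi)$.
\end{lem}

\begin{proof}
For functions in $C_0^\infty$ both claims follow from (K2), using $\delta\Phi(u)\le\Phi'(u(z))\delta u$ in (b). In general, approximate in $\cF$ and a.e., keeping signs and bounds. By \eqref{energy} the increments converge in $L^2(K+K_0)$. By Vitali's convergence theorem, Lipschitz functions of the approximants converge in $\cF$, and the integral in (a) converges.
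\end{proof}

We will also use that $\Phi_j(u)\to\Phi(u)$ in $\cF$ if $\Phi_j\to\Phi$ pointwise, $\Phi_j(0)=0$, and the Lipschitz constants are bounded. This follows by dominated convergence.

\begin{lem}\label{max}
Let $u\in\cF$ and let $S$ be bounded and measurable.
\begin{enumerate}
\item[(a)] If $k\ge0$, $u\le k$, and $0\le\phi\in\cF$ vanishes off $\{u=k\}$, then $\cE(u,\phi)\ge0$.
\item[(b)] If $k\ge0$, then $[(u-k)_+]^2\le\Lambda\cE(u,(u-k)_+)$. In particular, if $\cM u\le0$ on $S$ and $u\le k$ off $S$, then $u\le k$.
\item[(c)] Let $\cM u\le f$ on $S$ with $f$ bounded, and let $k\in\R$. If $0\le\phi\in\cF$ vanishes on $\{u>k\}\setminus S$, then $\cE(\max\{u,k\}-k_+,\phi)\le\int_{\{u>k\}}f\phi$.
\item[(d)] If $\eta$ is a cutoff equal to $1$ near $\overline S$, then
$$\cM(\eta u)=\cM u+\int(1-\eta(w))u(w)K(z,\mathrm dw)\quad\text{on }S.$$
This remains true if a constant is added to $u$.
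\end{enumerate}
\end{lem}

\begin{proof}
By truncation we may take $\phi$ bounded. For (a), use Lemma \ref{chain}(b) with $-1\le\Phi_j'\le0$, $\Phi_j'(k)=0$ and $\Phi_j'\to-1$ on $(-\infty,k)$. For (b), apply (a) to $\min\{u,k\}$ and use \eqref{energy}. For (c), use Lemma \ref{chain}(b) with $\Phi_j'=0$ on $(-\infty,k]$ and $\Phi'_j\uparrow1$ on $(k,\infty)$. Part (d) follows from (K2) for smooth functions and constants. It extends by density, since by (K1) and Schur's test the integral is bounded from $L^2$ to $L^2(S)$.
\end{proof}

For $N>0$ put $\sigma_N(y)=y-N^{-1}\sin Ny$. This function has the sign of $y$, and
\begin{equation}\label{sigma}
|\sigma_N(y)|\le\min\{2|y|,Ny^2\}.
\end{equation}
In double integrals below, an undifferenced $\psi$ or $\zeta$ is evaluated at $z$.

\begin{lem}\label{osc}
If $v,\psi\in\cF_b$ and $N>0$, then
\begin{equation}\label{osc1}
\Bigl|\cB(v,\psi^2)-\iint\psi^2\sigma_N(\delta v)\d(K-K_0)\Bigr|\le\frac CN\Bigl([\psi]^2+\iint\psi^2\min\{1,N^2|\delta v|^2\}\d K\Bigr).
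\end{equation}
Consequently,
\begin{equation}\label{osc2}
|\cB(v,\psi^2)|\le C[\psi]\Bigl(\iint\psi^2|\delta v|^2\d(K+K_0)\Bigr)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $f=\psi\sin Nv$ and $g=\psi\cos Nv$. Then $g(z)\delta f-f(z)\delta g=\psi(z)\psi(w)\sin(N\delta v)$. So Lemma \ref{chain}(a) gives
$$N\cE(v,\psi^2)-\cE(f,g)+\cE(g,f)=N\iint\psi^2\sigma_N(\delta v)\d K+\iint\delta\psi\;\psi\sin(N\delta v)\d K,$$
and the same holds for $\cE_0$ and $K_0$. We have
$$\psi(z)\sin(N\delta v)=\delta f\cos Nv(w)-\delta g\sin Nv(w).$$
By \eqref{energy}, the last integral is therefore at most $C[\psi]([f]+[g])$ in absolute value, for either kernel. Subtracting the two identities and using (K4), we bound the left side of \eqref{osc1} by $CN^{-1}([\psi]^2+[f]^2+[g]^2)$. Now
$$|\delta f|+|\delta g|\le2|\delta\psi|+4|\psi(z)|\min\{1,N|\delta v|\},$$
and \eqref{energy} gives \eqref{osc1}. If $I$ is the integral in \eqref{osc2}, then \eqref{osc1} and \eqref{sigma} give $|\cB(v,\psi^2)|\le C(N^{-1}[\psi]^2+NI)$. It remains to optimize in $N$.
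\end{proof}

\begin{lem}\label{local}
If $\eta\in C_0^\infty$ and $0\le\phi\in\cF_b$, then $|\cB(\eta,\phi)|\le C_\eta[\phi]\,|\{\phi>0\}|^{1/2}$.
\end{lem}

\begin{proof}
By \eqref{osc2} and (K1), $|\cB(\eta,\psi^2)|\le C_\eta[\psi]\|\psi\|_2$. Choose $\chi\in C_0^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}2^j\chi(2^{-j}a)^2=a$ for $a>0$, and put $\psi_j=2^j\chi(2^{-j}\phi)$. Then $\phi=\sum2^{-j}\psi_j^2$ in $\cF$. At each pair $(z,w)$ at most four of the increments $\delta\psi_j$ are non-zero, so $\sum[\psi_j]^2\le C[\phi]^2$. Also $\sum4^{-j}\|\psi_j\|_2^2\le C|\{\phi>0\}|$. The claim follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Green potentials and the growth lemma}\label{green}

\begin{lem}\label{pot}
Let $E\subset S$ be bounded measurable sets and $g=G_S1_E$. Then
\begin{equation}\label{upper}
0\le g\le C|E|^\nu .
\end{equation}
If $\eta$ is a cutoff supported in $S$, then
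\begin{equation}\label{lower}
\int_E\eta\le C_\eta\int_{\supp\eta}g+C_\eta\Bigl(\int_Eg\Bigr)^{1/2}.
\end{equation}
The constants do not depend on $E$ or $S$, and the same holds for $G_S^*$.
\end{lem}

\begin{proof}
Lemma \ref{max}(b) gives $g\ge0$. For $k\ge0$ let $g_k=(g-k)_+$, $E_k=E\cap\{g>k\}$ and $I(k)=\int_Eg_k$. By Lemma \ref{max}(c), $\cE(g_k,\phi)\le\int_{E_k}\phi$ for all $0\le\phi\in\cF$. In particular $[g_k]^2\le\Lambda I(k)$. Let $h=(\eps+\cM_0^*)^{-1}1_{E_k}$. By Lemma \ref{model}(b), $0\le h\le C|E_k|^\nu$ and $[h]^2\le\int_{E_k}h\le C|E_k|^{1+\nu}$. Hence
$$I(k)=\cE(g_k,h)-\cB(g_k,h)+\eps\int g_kh\le C|E_k|^{1+\nu}+C\bigl(I(k)|E_k|^{1+\nu}\bigr)^{1/2}+O(\eps).$$
Letting $\eps\to0$ gives $I(k)\le C|E_k|^{1+\nu}$. Since $I'(k)=-|E_k|$ a.e., the function $I^{\nu/(1+\nu)}$ decreases at rate at least $c$ while it is positive. It starts below $C|E|^\nu$. So $I(k)=0$, and hence $g_k=0$, for $k=C|E|^\nu$.

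For \eqref{lower}, write $\int_E\eta=\int g\,\cM_0^*\eta+\cB(g,\eta)$. Then use Lemma \ref{model}(a), (K4) and $[g]^2\le\Lambda\int_Eg$.
\end{proof}

Suppose that $f\ge0$ is bounded and supported in $S$, that $\int f=1$, and that $g$ is $G_Sf$ or $G^*_Sf$. By duality, \eqref{upper} gives
\begin{equation}\label{dual}
\int_Eg\le C|E|^\nu\ \text{ for all }E,\qquad\text{and hence}\qquad|\{g>k\}|\le Ck^{-q}.
\end{equation}

The next lemma plays the role of De Giorgi's first lemma.

\begin{lem}\label{small}
Let $\eta$ be a cutoff and $a,k\ge0$. Let $u\in\cF$ satisfy $u\le k$, and $\cM u\le a$ in a neighbourhood of $\supp\eta$. If $S=\{u+\eta>k\}$, then
$$u+\eta\le k+C_\eta(1+a)|S|^{\nu/2}.$$
\end{lem}

\begin{proof}
Note that $S\subset\supp\eta$ and that $\omega=(u+\eta-k)_+\in\cF_S$. Let $f$ be as in \eqref{dual} and $g=G_S^*f$. Lemma \ref{max}(a), applied to $\min\{u+\eta,k\}$, gives
$$\int f\omega=\cE(\omega,g)\le\cE(u+\eta,g)\le(a+C_\eta)\int g+\cB(\eta,g),$$
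and $\int g\le C|S|^\nu$. By the adjoint version of Lemma \ref{max}(a),
$$[\min\{g,\lambda\}]^2\le\Lambda\cE(\min\{g,\lambda\},g)\le\Lambda\lambda\qquad(\lambda>0).$$
Write $g=\sum_{j\in\mathbb Z}g_j$, where $g_j=(\min\{g,2^{j+1}\}-2^j)_+$, so that $[g_j]^2\le C2^j$. Lemma \ref{local} and \eqref{dual} give
$$|\cB(\eta,g)|\le C_\eta\sum_j2^{j/2}\min\{|S|,2^{-jq}\}^{1/2}\le C_\eta|S|^{(1-1/q)/2}=C_\eta|S|^{\nu/2}.$$
Taking the supremum over $f$ completes the proof.
\end{proof}

We now come to the growth lemma.

\begin{lem}\label{growth}
Let $U^-\prec U^+$ be compact and $\mu>0$. There are $R$ and $c>0$, depending also on $\mu$, with the following property. If $0\le u\in\cF$, $\cM u\ge0$ in $Q_R$, and $E=\{u\ge1\}\cap U^-$ has measure at least $\mu$, then $u\ge c$ on $U^+$.
\end{lem}

\begin{proof}
By Lemma \ref{max}(c), applied to $-u$ with $k=-1$, we may assume $u\le1$. Fix a compact neighbourhood $V$ of $U^+$ with $U^-\prec V$. The parameters $\rho$, $\kappa\in(0,1)$, $m\in\mathbb N$ and $L\ge1$ will be chosen in this order, with $U^-\cup V\subset Q_{\rho/2}$. Put $R=4\Lambda\rho$ and
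$$v=\log\bigl(1+(e^L-1)u\bigr),\qquad F=V\cap\{v<1\}.$$
Then $v\in\cF_b$, $0\le v\le L$, and $v=L$ on $E$. We will show that $|F|$ is small.

\smallskip
\emph{Step 1: the logarithmic estimate.} Let $b(y)=e^{-y}-1+y$, and note that
$$b(y)\ge\tfrac12y_-^2,\qquad b(y)\ge c\min\{y^2,|y|\}.$$
Let $\psi\in\cF_b$ have compact support in $Q_R$. Then $\cE(e^v-1,e^{-v}\psi^2)\ge0$, so Lemma \ref{chain}(a) gives
\begin{equation}\label{log}
\iint\psi^2b(\delta v)\d K\le\cE(v,\psi^2).
\end{equation}
Let $\zeta$ be a cutoff supported in $Q_R$ and equal to $1$ on $Q_{3\Lambda\rho}$. Put $X=\iint\zeta^2b(\delta v)\d K$, which is finite. Since $|\delta v|\le L$, we have $\iint\zeta^2|\delta v|^2\d K\le CLX$. From $\zeta(z)\delta v=\delta(\zeta v)-v(w)\delta\zeta$ and \eqref{energy} we obtain
$$\iint\zeta^2|\delta v|^2\d K_0\le C[\zeta v]^2+C_\rho L^2\le CLX+C_\rho L^2.$$
Also $|\cE_0(v,\zeta^2)|\le C_\rho L$ by Lemma \ref{model}(a). So \eqref{log} and \eqref{osc2} give $X\le C_\rho L+C_\rho(LX+L^2)^{1/2}$, and therefore
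\begin{equation}\label{X}
X\le C_\rho L.
\end{equation}

\smallskip
\emph{Step 2: $v$ is almost a supersolution for $\cM_0$.} Let $\psi\in\cF_b$ be supported in $Q_{2\rho}$ with $\psi^2\le2$, and let $0<N\le1$. We have $b-\sigma_N\ge-Ny^2$ by \eqref{sigma}, and $b-\sigma_N=e^{-y}-1+N^{-1}\sin Ny\ge-2/N$. Hence \eqref{osc1} and \eqref{log} give
$$\cE_0(v,\psi^2)\ge\iint\psi^2\sigma_N(\delta v)\d K_0-\frac CN[\psi]^2-C\iint\psi^2\min\{N^{-1},N|\delta v|^2\}\d K.$$
In the first integral we use $\sigma_N(\delta v)\ge-N(\delta v)_-^2$ if $w\in Q_{3\rho}$, and $\sigma_N(\delta v)\ge-2L$ otherwise. By (K3) for $-v$, and by (K1), this integral is at least $-CNX-CL\rho^{-2s}\int\psi^2$.

For a single $N$ the last integral is only known to be $O(L)$, which is not enough. But
$$\sum_{j\ge1}\min\{2^j,2^{-j}y^2\}\le C\min\{y^2,|y|\}\le Cb(y).$$
So we average over $N=2^{-1},\dots,2^{-m}$ and use \eqref{X}. This gives
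\begin{equation}\label{almost}
\cE_0(v,\psi^2)\ge-CL\rho^{-2s}\int\psi^2-C_\rho\frac Lm-C2^m[\psi]^2.
\end{equation}

\smallskip
\emph{Step 3: the test function.} Let $h\in\cF_{Q_\rho}$ solve $h+\cM_0^*h=1_F$ on $Q_\rho$, and let $h_\infty=(1+\cM_0^*)^{-1}1_F$. Then $[h]^2\le|F|$ and $\int h_\infty=|F|$. Testing with $h_-$ and $(h-h_\infty)_+$ shows that $0\le h\le h_\infty\le1$. Now test with a rescaled cutoff supported in $Q_\rho$ and equal to $1$ on $Q_{\rho/2}$. By Lemma \ref{model}(a) we get $|F|\le(1+C\rho^{-2s})\int h$. Hence $\int(h_\infty-h)\le C\rho^{-2s}|F|$. By Lemma \ref{model}(c), $h_\infty\ge c_0|F|$ on $U^-$, so
$$\int_Eh\ge(c_0\mu-C\rho^{-2s})|F|.$$
Lemma \ref{max}(c) for $\cM_0^*$, with $k=0$, gives
\begin{equation}\label{test}
\cE_0(v,h)\le\int_{\{h>0\}}(1_F-h)v\le|F|-L(c_0\mu-C\rho^{-2s})|F|.
\end{equation}
Let $\eta$ be a cutoff supported in $Q_{2\rho}$ and equal to $1$ on $Q_\rho$, and take $\psi=\eta(h+\kappa)^{1/2}$. Then $\psi^2=h+\kappa\eta^2$, $[\psi]\le C_{\rho,\kappa}$, $\int\psi^2\le|F|+C_\rho\kappa$ and $|\cE_0(v,\eta^2)|\le C_\rho L$. Combining \eqref{almost} with \eqref{test} and dividing by $L$, we obtain
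$$(c_0\mu-C\rho^{-2s})|F|\le C_\rho\Bigl(\kappa+\frac1m\Bigr)+C_{\rho,\kappa}\frac{2^m}L.$$
Here $c_0$ and $C$ do not depend on $\rho$. Fix $\rho$ with $C\rho^{-2s_0}\le c_0\mu/2$. Choosing $\kappa$, $m$ and then $L$, we can make $|F|$ smaller than any prescribed positive number.

\smallskip
\emph{Step 4: conclusion.} On $V\setminus F$ we have $u\ge e^{-L}$. Let $\eta_0$ be a fixed cutoff supported in $V$ and equal to $1$ on $U^+$. Lemma \ref{small}, applied to $-e^Lu$ with $k=a=0$, gives $\eta_0-e^Lu\le C|F|^{\nu/2}$. We choose the parameters so that the right side is at most $1/2$. Then $u\ge e^{-L}/2$ on $U^+$.
\end{proof}

\section{Master equations: interior regularity}\label{interior}

\subsection{Proof of Theorem \ref{weak}}
Fix a cylinder $Q$ with $U^-\prec Q\prec U^+$, and let $S=Q_{R-1}$ with $R$ large. Put $h=G_S^*1_Q$. By Lemma \ref{pot}, $h\le C$ and $\int_Qh\ge c$, with constants independent of $R$. So $h\ge c$ on a fixed proportion of $Q$. If $R$ is large enough, the adjoint version of Lemma \ref{growth} gives $h\ge c$ on $U^-$.

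Let $E\subset U^-$ have positive measure and put $g=|E|^{-1}G_S1_E$. Then $\int_Qg=|E|^{-1}\int_Eh\ge c$. By the first inequality in \eqref{dual}, $g\ge c$ on a fixed proportion of $Q$, again with constants independent of $R$. Enlarging $R$ and using Lemma \ref{growth}, we get
\begin{equation}\label{Glow}
G_S1_E\ge c|E|\quad\text{on }U^+.
\end{equation}

Replacing $u$ by $u+aG_S1_S$, we may assume that $a=0$, by \eqref{upper}. Let $E=\{u>\lambda\}\cap U^-$. By \eqref{upper}, the function $g_1=c\lambda|E|^{-\nu}G_S1_E$ is at most $\lambda$ if $c$ is small. So $g_1-u\le0$ off $S\setminus E$, and $\cM(g_1-u)\le0$ on $S\setminus E$. By Lemma \ref{max}(b), $u\ge g_1$. Now \eqref{Glow} gives $\inf_{U^+}u\ge c\lambda|E|^{1-\nu}$. \qed

\subsection{Proof of Theorem \ref{Holder}}
Let $R$ be as in Theorem \ref{weak} for $U^-=\overline{Q_1((0,-4))}$ and $U^+=\overline{Q_1}$. Put $\theta=1/(4R)$ and $H=2\|u\|_\infty+a/\eps$, where $\eps>0$ is small. Fix $z_0\in Q_1$. We construct a non-decreasing sequence $m_j$ and a non-increasing sequence $M_j$ such that
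$$m_j\le u\le M_j\ \text{ on }Q_{\theta^j}(z_0),\qquad M_j-m_j=H\theta^{\alpha j}.$$
For $j\le0$ take $m_j=-H/2$. Suppose the sequences are defined up to $j\ge0$, and rescale so that $Q_{\theta^j}(z_0)$ becomes $Q_{4R}$. One of $(u-m_j)/(M_j-m_j)$ and $(M_j-u)/(M_j-m_j)$ is at least $1/2$ on half of $U^-$. Call it $\tilde u$. Then $\tilde u\ge1-\theta^{-\alpha i}$ on $Q_{4R\theta^{-i}}$ for all $i\ge0$. If $\alpha\le s_0$, then $\cM\tilde u\ge-\eps$ in $Q_{4R}$.

Let $\eta$ be a cutoff supported in $Q_{3R}$ and equal to $1$ on $Q_{2R}$. Then $0\le\eta\tilde u\in\cF$. By Lemma \ref{max}(d) and (K1),
$$\cM(\eta\tilde u)\ge-\eps-C\sum_{i\ge1}(\theta^{-\alpha i}-1)\theta^{2s_0(i-1)}\quad\text{in }Q_R.$$
The sum tends to $0$ with $\alpha$. For $\eps$ and $\alpha$ small, Theorem \ref{weak} therefore gives $\tilde u\ge c\ge1-\theta^\alpha$ on $Q_1$. This defines $m_{j+1}$ and $M_{j+1}$, and the theorem follows. \qed

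\subsection{Proof of Theorem \ref{Harnack}}
We first record three consequences of (K5).

First, let $\rho=d(z,w)$ and average (K5) over the admissible $z'$. These fill a set of measure $c\rho^{n+2}$ at distance at least $\rho/2$ from $w$. By (K1), for a.e.\ $w$,
\begin{equation}\label{Kup}
K(z,w)\le Cd(z,w)^{-n-2-2s}.
\end{equation}
Second, if $U\prec U'$ and $\eps>0$, then
\begin{equation}\label{Kcomp}
K(z,w)\le C_\eps K(z',w)\qquad\text{for }z\in U,\ z'\in U',\ d(z,w)\ge\eps.
\end{equation}
Indeed, we may assume $\tau\le t$. The straight segment from $z$ to $z'$ then stays at distance at least $c_\eps$ from $w$. Divide it into $m$ equal pieces. If $m=m_\eps$ is large, (K5) applies to each piece.

Third, suppose that (K6) also holds. Use \eqref{Kcomp} with $z=w+(0,\eps^2)$, where $\eps$ is small and $U$ is slightly enlarged. This gives
\begin{equation}\label{Klow}
K(z',w)\ge c(1-s)\qquad\text{for }w\in U,\ z'\in U'.
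\end{equation}

\begin{lem}\label{bounded}
Assume \textup{(K5)} and let $Q,Q'$ be cylinders with $5Q\prec Q'$. Let $0\le u\in\cF$ satisfy $\cM u\le0$ in $5Q$ and $\cM u\ge0$ in $Q'$. Put
$$J(u)=\int_{5Q}u+\sup_{z\in4Q}\int_{w\notin5Q}u(w)K(z,w)\d w.$$
Then
$$\sup_{3Q}u\le CJ(u)\qquad\text{and}\qquad J(u)\le C\int_{5Q}u+C\int_{Q'}u.$$
If \textup{(K6)} also holds, then $J(u)\le C(1-s)^{-1}\int_{Q'}u$.
\end{lem}

\begin{proof}
Let $t_1=\sup_{5Q}t$ and
$$T=\inf_{z'\in Q'}\int_{\{\tau\le t_1\}}u(w)K(z',w)\d w.$$
Let $\eta$ be a cutoff equal to $1$ on $Q'$ and to $0$ for $t\le t_1$, and put $S=\frac12Q'$. By Lemma \ref{max}(d), $\cM(\eta u)\ge T$ on $S$. Hence $u\ge T\,G_S1_S$, and \eqref{lower} gives $T\le C\int_{Q'}u$. By \eqref{Kcomp}, the second term of $J(u)$ is at most $CT$. Under (K6), \eqref{Klow} gives $(1-s)\int_{5Q}u\le CT$. This proves both bounds on $J(u)$.

The remaining estimate uses only that $\cM u\le0$ on $4Q$, and we may assume $u$ bounded. Indeed, let $H_k\in(u-k)_++\cF_{4Q}$ solve $\cM H_k=0$ on $4Q$. Then $H_k\to0$ in $\cF$ as $k\to\infty$. By Lemma \ref{max}, $(u-H_k)_+$ is a subsolution on $4Q$ bounded by $\min\{u,k\}$.

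Let $Q_{4\rho}(z_1)\subset4Q$ and put
$$M=\sup_{Q_{4\rho}(z_1)}u,\qquad\beta=\rho^{-n-2}J(u)/M,$$
where we may assume $M>0$. Let $\chi$ be a cutoff supported in $Q_{4\rho}(z_1)$ and equal to $1$ on $Q_{3\rho}(z_1)$. Put $\tilde u=(\chi u/M-\eps)_+\le1$ and rescale $Q_\rho(z_1)$ to $Q_1$. By \eqref{Kup} and Lemma \ref{max}(c),(d), $\cM\tilde u\le C\beta$ in $Q_2$. Also $|\{\tilde u>0\}|\le C\beta/\eps$. Lemma \ref{small} with $k=1$ gives $\tilde u\le C(1+\beta)(\beta/\eps)^{\nu/2}$ on $Q_1$. This is at most $\eps$ unless $\beta\ge c_\eps$. In either case
$$\sup_{Q_\rho(z_1)}u\le2\eps\sup_{Q_{4\rho}(z_1)}u+C_\eps\rho^{-n-2}J(u).$$
Let $W=\sup_{z\in4Q}\dist(z,(4Q)^c)^{n+2}u(z)$, which is finite. Taking $\rho=\dist(z_1,(4Q)^c)/8$ gives $W\le C\eps W+C_\eps J(u)$. For small $\eps$ we conclude that $W\le CJ(u)$.
\end{proof}

To prove Theorem \ref{Harnack}, choose a cylinder $Q'$ with $U^-\prec Q'\prec U^+$. Cover $U^-$ by finitely many cylinders $Q$ with $5Q\prec Q'$. For $R$ large, Lemma \ref{bounded} and Theorem \ref{weak} give
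$$\sup_Qu\le C\int_{5Q\cup Q'}u\le C\inf_{U^+}u.$$
This completes the proof. \qed

\section{Arbitrary open sets: proof of Theorem \ref{BHP}}\label{boundary}

The classical barriers are not available for measurable kernels. We replace them by the following lemma, which uses only (K1)--(K4).

\begin{lem}\label{core}
There is $b$ such that if $\omega\in\cF$, $0\le\omega\le1$ and $\cM\omega\le-b1_{\{\omega>0\}}$ in $Q_2$, then $\omega=0$ in $Q_1$.
\end{lem}

\begin{proof}
Fix $z_0\in Q_1$ and let $r_j=8^{-j}$. It suffices to show that $\omega\le r_j^2$ on $Q_{r_j}(z_0)$ for all $j\ge0$. This is true for $j=0$. Assume it for all indices up to $j$ and put $\rho=r_{j+1}$. Then
$$\omega(w)\le C\min\{1,d(z,w)^2\}\qquad\text{for }z\in Q_{4\rho}(z_0),\ w\notin Q_{5\rho}(z_0).$$
Let $\chi$ be a cutoff supported in $Q_{8\rho}(z_0)$ and equal to $1$ on $Q_{5\rho}(z_0)$. By (K1) with $r=1$ and Lemma \ref{max}(c),(d),
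$$\cM(\chi\omega)\le-(b-C)1_{\{\omega>0\}}\quad\text{on }Q_{4\rho}(z_0).$$
Rescale $Q_\rho(z_0)$ to $Q_1$ and put $\tilde\omega=\chi\omega/r_j^2$, so that $0\le\tilde\omega\le1$. Since $\rho^{2s}\ge\rho^2$, we have $\cM\tilde\omega\le-b'1_E$ on $Q_4$. Here $b'=(b-C)/64>0$ and $E=Q_2\cap\{\tilde\omega>0\}$.

By Lemma \ref{max}(b), $\tilde\omega+b'G_{Q_4}1_E\le1$. So \eqref{lower}, with a cutoff equal to $1$ on $Q_2$, gives $|E|\le C/b'+C(|E|/b')^{1/2}$. Hence $|E|\le C/b'$. Lemma \ref{small} with $k=1$ now gives $\tilde\omega\le C|E|^{\nu/2}\le1/64$ on $Q_1$ if $b$ is large. This is the claim for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BHP}]
By a finite covering it suffices to prove the estimate on a cylinder $Q$ with $5Q\Subset V$ and $U^-\prec5Q\prec Q^+$.

Let $D$ be open, $\phi\in\cF^\circ(D)$, $\psi\in\cF$ and $0\le\psi\le|\phi|$. Then $\psi\in\cF^\circ(D)$. Indeed, if $\phi_j\in C_0^\infty(D)$ converge to $\phi$, then the functions $\min\{\psi,|\phi_j|\}$ have compact support in $D$ and converge to $\psi$. This has the following consequence, for open $V'\subset V$, $g\in\cF$ and a constant $f$:
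\begin{equation}\label{extend}
g\le u\ \text{ and }\ \cM g\le f\text{ in }\Omega\cap V'\quad\Longrightarrow\quad\cM g_+\le f1_{\{g>0\}}\text{ in }V'.
\end{equation}
To see this, let $0\le\phi\in C_0^\infty(V')$ and take $\Phi_j$ as in the proof of Lemma \ref{max}(c) with $k=0$. Then $0\le\Phi_j'(g)\phi\le C_j\phi u$, and $\phi u\in\cF^\circ(\Omega\cap V')$. So $\Phi_j'(g)\phi$ is an admissible test function, and that proof applies.

Let $D=\Omega\cap2Q$ and let $e\in\cF^\circ(D)$ solve $\cM e=1$ in $D$. Testing with $e_-$ gives $e\ge0$. We will show that
\begin{equation}\label{factor}
v\ge c(1-s)\,e\int_{U^-}v\qquad\text{and}\qquad u\le\frac{C}{1-s}\,e\int_{Q^+}u\qquad\text{on }Q.
\end{equation}
These two inequalities prove the theorem. Let $\chi$ be a cutoff supported in $3Q$ and equal to $1$ near $\overline{2Q}$.

By Lemma \ref{max}(d) and \eqref{Klow}, $\cM(\chi v)\ge m:=c(1-s)\int_{U^-}v$ in $D$. We test with $(me-\chi v)_+\in\cF^\circ(D)$ and use Lemma \ref{max}(b). This gives $\chi v\ge me$, the first inequality in \eqref{factor}.

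By \eqref{extend} with $g=u$, we have $\cM u\le0$ in $5Q$. Let $M=C(1-s)^{-1}\int_{Q^+}u$ with $C$ large. Lemma \ref{bounded} gives $\chi u\le M$ and $J(u)\le M$, so we may assume $M>0$. By Lemma \ref{max}(d) and \eqref{Kup}, $\cM(\chi u)\le C'M$ in $D$. For a constant $b_1>0$ put
$$\omega=(\chi u-b_1Me)_+/M.$$
Then $0\le\omega\le1$, and \eqref{extend} gives $\cM\omega\le-(b_1-C')1_{\{\omega>0\}}$ in $2Q$. For $b_1$ large, Lemma \ref{core}, rescaled, shows that $\omega=0$ in $Q$. This is the second inequality in \eqref{factor}.
\end{proof}

\section{Kernels with measurable coefficients: proof of Theorem \ref{ex}}\label{examples}

In case (ii) we use the following facts from \cite{Ar}. The fundamental solution $P$ has integral $1$ in each of $x$ and $y$. It is bounded above and below by Gaussians $C^{\pm1}(t-\tau)^{-n/2}\exp(-C^{\mp1}|x-y|^2/(t-\tau))$, with $C=C(n,c_1,c_2)$. So \eqref{size} holds in both cases, and it implies (K1) and (K6). We take $\Sigma_j=\{t-\tau>1/j\}$. Both marginals of the restriction of $K$ to $\Sigma_j$ are the same multiple of Lebesgue measure. Hence $\iint_{\Sigma_j}\delta u\d K=0$.

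\subsection{Coercivity}
We show that (K6) implies (K3). For $\zeta=(\zeta',\zeta_0)\in\R^n\times(0,\infty)$ put
$$\omega(\zeta)=\int_{Q\cap(Q+\zeta)}\bigl(v(z)-v(z-\zeta)\bigr)_+^2\d z.$$
Since $Q$ is convex, splitting a jump into $m$ equal steps gives $\omega(m\zeta)\le m^2\omega(\zeta)$. If $m-1<|\zeta'|^2/\zeta_0\le m$, then $\zeta/m$ lies in the paraboloid $\Pi=\{|\zeta'|^2\le\zeta_0\}$. On this region we substitute $m\zeta$ for $\zeta$. Then
$$\iint_{Q\times Q}(\delta v)_+^2\d K_0\le C\sum_{m\ge1}m^{n+3}e^{-m/4}\int_\Pi(1-s)\zeta_0^{-n/2-1-s}\omega(\zeta)\d\zeta\le C\iint_{Q\times Q}(\delta v)_+^2\d K.$$

\subsection{The form bound in case (i)}
By the symmetry of $K$ in $x$ and $y$,
\begin{align*}
\iint_{\Sigma_j}\phi(z)\delta u\d K={}&\iint_{\Sigma_j}\phi(x,t)\bigl(u(x,t)-u(x,\tau)\bigr)\d K\\
&+\frac12\iint_{\Sigma_j}\bigl(\phi(x,t)-\phi(y,t)\bigr)\bigl(u(x,\tau)-u(y,\tau)\bigr)\d K.
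\end{align*}
The first term is the same for $K$ as for $K_0$, and it converges to $\langle\partial_t^su,\phi\rangle$. By \eqref{size}, the integral of $K$ in either $t$ or $\tau$ is at most $C(1-s)|x-y|^{-n-2s}$. By the Cauchy--Schwarz inequality, the second term therefore converges absolutely and is bounded by $C\|(-\Delta_x)^{s/2}u\|_2\|(-\Delta_x)^{s/2}\phi\|_2$. The same is true for $K_0$. By \eqref{norm}, this proves (K2) and (K4).

\subsection{The form bound in case (ii)}
For $r>0$ put
$$T_ru(x,t)=\int P(x,t,y,t-r)u(y,t-r)\d y.$$
Fix $t$. On the time interval $(t-r,t)$ let $a$ and $a_0$ solve $\cH a=0$ and the heat equation, both with initial value $u(\cdot,t-r)$. Let $b_0$ solve the backward heat equation with final value $\phi(\cdot,t)$. Differentiating $\int ab_0\d x$ in time gives
$$\int_{\R^n}(T_ru-T_r^0u)(x,t)\phi(x,t)\d x=\int_{t-r}^t\int_{\R^n}(I-A)\nabla_xa\cdot\nabla_xb_0 .$$
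The energy estimate for $a-a_0$ gives $\|\nabla_xa\|_2\le C\|\nabla_xa_0\|_2$ on this strip. We compute the norms of $\nabla_xa_0$ and $\nabla_xb_0$ by the Fourier transform in $x$, and integrate in $t$. This yields
$$|\langle(T_r-T_r^0)u,\phi\rangle|\le Ce_r(u)^{1/2}e_r(\phi)^{1/2},\qquad e_r(u):=\iint\min\{1,r|\xi|^2\}|\hat u(\xi,t)|^2\d\xi\d t.$$
Moreover,
$$c_s\int_0^\infty\min\{1,r|\xi|^2\}r^{-1-s}\d r=\frac{|\xi|^{2s}}{\Gamma(2-s)}.$$
Hence
$$\cB(u,\phi)=c_s\int_0^\infty\langle(T_r^0-T_r)u,\phi\rangle r^{-1-s}\d r$$
converges absolutely for $u,\phi\in\cF$ and is at most $C[u][\phi]$. This proves (K2) and (K4).

By \cite[Lemma 6.2]{LN}, the resolvent $(\sigma+\cH)^{-1}$, $\sigma>0$, has the kernel $e^{-\sigma(t-\tau)}P$. Uniqueness of the Laplace transform gives $T_r=e^{-r\cH}$. By \cite[Section 2]{LN}, $\dom(\cH)$ is a core for $\cH^s$ and consists of functions with $u,\nabla_xu,D_t^{1/2}u\in L^2$. On it,
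$$\cH^su=c_s\int_0^\infty(u-T_ru)r^{-1-s}\d r.$$
So $\langle\cH^su,\phi\rangle=\cE(u,\phi)$ for $u\in\dom(\cH)\subset\cF$ and $\phi\in\cF$. In particular $[u]^2\le\Lambda\|\cH^su\|_2\|u\|_2$. Taking closures gives $\dom(\cH^s)\subset\cF$ and the stated identity.

\subsection{Comparability in case (ii)}
Let $|x'-x|^2\le t'-t=\rho^2$, $d(z,w)\ge4\rho$ and $\tau<t$. The function $P(\cdot,w)$, extended by zero to times before $\tau$, is a non-negative solution in $Q_{4\rho}(z)$. By Moser's Harnack inequality \cite{Mo}, it is at most $CP(z',w)$ on $\overline{B_\rho(x)}\times[t-\rho^2,t]$. If $t-\tau\ge\rho^2$, this gives (K5).

Suppose that $t-\tau<\rho^2$. Let $\beta$ solve $\cH\beta=0$ after time $\tau$, with the indicator of $\R^n\setminus B_{\rho/2}(x)$ as initial value. By the Gaussian bounds, $\beta\ge c$ on $\partial B_\rho(x)\times(\tau,t]$, and $\beta(z)\le C(t-\tau)^2\rho^{-4}$. The maximum principle gives $P(z,w)\le C(t-\tau)^2\rho^{-4}P(z',w)$. Hence
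$$K(z,w)\le Cc_s\rho^{-2-2s}P(z',w)\le CK(z',w).$$
This proves (K5) and completes the proof of Theorem \ref{ex}. \qed

\section{Concluding remarks}\label{conc}

The proofs of Theorems \ref{weak}--\ref{BHP} use neither an extension problem nor the local De Giorgi--Nash--Moser theory. The latter enters only in Section \ref{examples}, to show that $\cH^s$ belongs to the class. Apart from its invariances, the model operator enters essentially only through Lemma \ref{model}. We therefore expect the method to apply to other models, such as $(\partial_t+(-\Delta_x)^\beta)^s$ and fractional powers of Kolmogorov operators.

We have shown that (K4) is sufficient, and we have not examined to what extent it is necessary. Nor do we know the optimal power of $1-s$ in Theorem \ref{BHP}, or for which open sets the quotient $u/v$ is continuous up to the boundary. Our arguments depend on the positivity of $K$ and say nothing about complex coefficients. They also bypass, rather than solve, the problem raised in \cite{LN} of describing $\dom(\cH^s)$ for $s>1/2$.

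\end{document}
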